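\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\st}{st}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\tors}{tors}
\DeclareMathOperator{\length}{length}
\DeclareMathOperator{\vol}{vol}

\title{On the $g$-Numbers of Centrally Symmetric Spheres:\\
Stanley's Lower Bound up to a Quadratic Factor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that every centrally symmetric simplicial $(d-1)$-sphere
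satisfies $g_i\ge\binom di/(2(i+1)^2+1)$ for all $1\le i<d/2$. Up to a
factor quadratic in $i$, this is the bound that R.~Stanley proved for
centrally symmetric polytopes and that is conjectured for spheres. In
the one remaining degree $i=d/2$ we prove
$g_i\ge\binom{i}{\lfloor i/2\rfloor}$. The exact conjecture is not
settled here.
\end{abstract}

\setcounter{section}{-1}
\section{Introduction}

The $g$-theorem describes the face numbers of simplicial polytopes. By
work of K.~Adiprasito and of S.~Papadakis and V.~Petrotou, the same
description holds for simplicial spheres (see \cite{Adi}, \cite{PP},
\cite{APP} and \cite{KX}). In particular, the $g$-numbers of a sphere
are nonnegative. For spheres with a central symmetry one expects them
to be much larger.

R.~Stanley proved in \cite{St1} that the cross-polytope minimizes every
$g$-number among centrally symmetric simplicial $d$-polytopes. The same
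statement for centrally symmetric spheres is a well-known conjecture;
see I.~Novik's survey \cite{No}. It is elementary for $g_1$, and
J.~Cruickshank, B.~Jackson and S.~Tanigawa proved it for $g_2$ by means
of rigidity theory \cite{CJT}. For $i\ge3$ we know of no published
lower bound for $g_i$ that comes near the conjectured one. Stanley's
proof needs linear forms that respect the symmetry and have the
Lefschetz property. The Lefschetz theorem for spheres provides generic
forms, and these do not respect the symmetry.

In this paper we prove the conjectured bound up to a factor of
$2(i+1)^2+1$, for all $d$ and all $i<d/2$. This determines the least
possible value of $g_i$ within that factor, and hence determines its
exponential growth rate when $i$ is proportional to $d$. For odd $d$
every $g$-number is covered. For even $d$ we also show that $g_{d/2}$
is exponentially large. We fall short of the conjecture in two ways:
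the quadratic factor remains, and for $i=d/2$ we obtain only about the
square root of the conjectured value.

We do not try to prove the Lefschetz property for invariant forms.
Instead we estimate from both sides by how much it fails. The trace
computation of Stanley \cite{St1} and R.~Adin \cite{Ad} shows that a
small $g$-number forces a large failure. In the other direction, we
degenerate generic forms to invariant ones over a discrete valuation
ring of characteristic two, moving one vertex at a time. The failure is
recorded by a torsion module. An identity of K.~Karu and E.~Xiao bounds
the exponent of this module, and it follows that each move increases
its length by at most a multiple of a $g$-number of the vertex link.

Section~1 contains the definitions, Stanley's theorem and our results
(Theorems~\ref{main} and~\ref{middle}). In Section~2 we pass to face
rings and deduce the theorems from two propositions. Section~3 collects
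what we need about the volume map in characteristic two, and the
propositions are proved in Section~4.

\section{Spheres with a Symmetry of Prime Order}

Let $\Delta$ be a finite simplicial complex of dimension $d-1\ge1$ with
vertex set $V$. We call $\Delta$ a \emph{homology sphere} if the link of
every face $F$, including the empty face, has the $\FF_2$-homology of a
sphere of dimension $d-1-|F|$. Every triangulation of a sphere is an
example. The condition implies the same condition over $\QQ$, and it is
inherited by links. We write $\lk v$, $\st v$ and $\Delta\setminus v$
for the link, the closed star and the deletion of a vertex $v$.

If $f_{j-1}$ is the number of faces with $j$ vertices, the $h$-numbers
and the $g$-numbers of $\Delta$ are given by
\[
 \sum_{j=0}^d h_jz^j=\sum_{j=0}^d f_{j-1}z^j(1-z)^{d-j},\qquad
 g_0=1,\quad g_j=h_j-h_{j-1}\quad\Bigl(1\le j\le\frac{d+1}2\Bigr).
\]
A homology sphere has $h_j=h_{d-j}$, so $g_{(d+1)/2}=0$ if $d$ is odd.

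Let $\sigma$ be an automorphism of $\Delta$ of prime order $p$. We say
that $\sigma$ is \emph{very free} if every orbit of vertices has $p$
elements, no two of which are joined by an edge. Then $\sigma$ maps no
nonempty face to itself. For $p=2$ the converse holds as well, and
$\Delta$ is called \emph{centrally symmetric}. The basic example is the
boundary of the $d$-dimensional cross-polytope, with $h_j=\binom dj$.

\begin{theorem}[Stanley \cite{St1}]\label{stanley}
The boundary complex of a centrally symmetric simplicial $d$-polytope
satisfies
\[
 g_i\ \ge\ \binom di-\binom d{i-1}\qquad\text{for }1\le i\le d/2 .
\]
\end{theorem}

The conjecture is that Theorem~\ref{stanley} holds for all centrally
symmetric spheres. Our main result is the following.

\begin{theorem}\label{main}
Let $\Delta$ be a homology sphere of dimension $d-1$ with a very free
automorphism of prime order, for instance a centrally symmetric
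simplicial sphere. Then
\[
 g_i\ \ge\ \frac1{2(i+1)^2+1}\binom di\qquad\text{for }1\le i<d/2 .
\]
\end{theorem}

The cross-polytope has $g_i<\binom di$. So for centrally symmetric
spheres this bound cannot be improved by more than the factor
$2(i+1)^2+1$. In the middle degree we have the following.

\begin{theorem}\label{middle}
Let $\Delta$ be a centrally symmetric homology sphere of dimension
$2m-1$. Then
\[
 g_m\ \ge\ \binom m{\lfloor m/2\rfloor}
 \qquad\text{and}\qquad
 (m^2+1)\,g_m+m(m+2)\,g_{m-1}\ \ge\ \binom{2m+1}m .
\]
\end{theorem}

\section{Face Rings and the Lefschetz Defect}

From now on $\Delta$ is a homology sphere of dimension $d-1$. For a
commutative ring $S$, let $S[\Delta]$ be the face ring, with variables
$x_v$ $(v\in V)$ of degree one. We consider $d+1$ linear forms
\[
 \theta_r=\sum_{v\in V}a_{rv}x_v\qquad(0\le r\le d,\ a_{rv}\in S).
\]
For a facet $F$ put $[F]=\det(a_{rv})_{1\le r\le d,\,v\in F}$. We call
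the forms \emph{admissible} if every $[F]$ is a unit of $S$, and we set
\[
 A=S[\Delta]/(\theta_1,\dots,\theta_d),\qquad
 Q_j=A_j/\theta_0A_{j-1}.
\]

Suppose that $S$ is a field of characteristic $0$ or $2$. Then
$S[\Delta]$ is Gorenstein, and admissibility says that
$\theta_1,\dots,\theta_d$ is a system of parameters. So these forms are
a regular sequence, $\dim A_j=h_j$, and the multiplication
$A_j\times A_{d-j}\to A_d$ is a perfect pairing (see
\cite[Chapters II and III]{St2}). For $1\le j\le(d+1)/2$ we define the
\emph{defect}
\[
 \delta_j=\dim K_j,\qquad\text{where }
 K_j=\ker(\theta_0\colon A_{j-1}\to A_j).
\]
Thus $\dim Q_j=g_j+\delta_j$.

We use two known facts. The first is the $g$-theorem for homology
spheres \cite{PP,KX}. If the $a_{rv}$ are algebraically independent over
$\FF_2$, then $\delta_j=0$ for $1\le j\le(d+1)/2$. Consequently the
$g$-numbers are the Hilbert function of a standard graded algebra. The
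second is the identity
$\sum_vh_{j-1}(\lk v)=jh_j+(d-j+1)h_{j-1}$ of P.~McMullen \cite{McM};
see \cite{Sw} for arbitrary pure complexes. Taking differences gives
\begin{equation}\label{links}
 \sum_{v\in V}g_{j-1}(\lk v)=j\,g_j+(d+2-j)\,g_{j-1}.
\end{equation}

Theorem~\ref{main} will follow from an inequality between two
consecutive $g$-numbers.

\begin{theorem}\label{two}
If $\Delta$ has a very free automorphism of prime order, then
\[
 (j^2+1)\,g_j+j(d+2-j)\,g_{j-1}\ \ge\ \binom{d+1}j
 \qquad\text{for }1\le j\le\frac{d+1}2 .
\]
\end{theorem}

The main step involves no symmetry. A \emph{coloring} of $\Delta$ is a
partition of $V$ into any number of classes, none of which contains an
edge. We write $[v]$ for the class of $v$, and $y_c=\sum_{v\in c}x_v$
for a class $c$. The \emph{generic colored forms} are
\begin{equation}\label{colored}
 \theta_r=\sum_cs_{rc}\,y_c\qquad(0\le r\le d),
\end{equation}
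where the $s_{rc}$ are indeterminates. They are admissible over
$\QQ(s)$ and over $\FF_2(s)$, because the vertices of a facet lie in
distinct classes. Forms adapted to a coloring with $d$ classes have
been studied in \cite{CJMN} and \cite{JM}.

\begin{proposition}\label{defect}
Fix a coloring of $\Delta$, and let $U\subseteq V$ contain all but at
most one vertex of each class. Over $\FF_2(s)$, the generic colored
forms satisfy
\[
 \delta_j\ \le\ j\sum_{v\in U}g_{j-1}(\lk v)
 \qquad\text{for }1\le j\le\frac{d+1}2 .
\]
\end{proposition}

For the middle degree we use forms that the symmetry interchanges in
pairs. Let $d=2m$, and let $\Delta$ be centrally symmetric with
involution $v\mapsto\bar v$. Color $\Delta$ by the orbits. With
indeterminates $s_c$ and $t_{lv}$, put
\begin{equation}\label{swapped}
 \theta_0=\sum_cs_cy_c,\quad
 \theta_{2l-1}=\sum_vt_{lv}x_v,\quad
 \theta_{2l}=\sum_vt_{lv}x_{\bar v}\qquad(1\le l\le m).
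\end{equation}
No facet contains both $v$ and $\bar v$. So each $[F]$ is the
determinant of a matrix of distinct indeterminates, and these forms are
admissible too.

\begin{proposition}\label{lef}
Over $\FF_2(s,t)$, the forms \eqref{swapped} have $\delta_m=0$.
\end{proposition}

Both propositions are proved in Section~4. They remain true with $\QQ$
in place of $\FF_2$. Indeed, $Q_j$ is the cokernel of a matrix whose
entries are integer polynomials in the indeterminates, and reduction
modulo $2$ cannot increase the rank of this matrix. So the defect in
characteristic $0$ is at most the defect in characteristic $2$.

To deduce the theorems we need the trace computation of \cite{St1} and
\cite{Ad}. Let $S$ be a field of characteristic $0$, and let a very free
automorphism $\sigma$ act $S$-linearly on $S[\Delta]$. Suppose that the
forms are admissible, that $\sigma$ fixes $\theta_0$, and that $\sigma$
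preserves the span $\Theta$ of $\theta_1,\dots,\theta_d$. Since $\sigma$
permutes the monomial basis and fixes only the monomial $1$, we have
$\sum_j\tr(\sigma\,|\,S[\Delta]_j)z^j=1$. As graded representations,
$S[\Delta]\cong A\otimes\operatorname{Sym}\Theta$. Hence
$\sum_j\tr(\sigma\,|\,A_j)z^j=\det(1-z\sigma\,|\,\Theta)$. The exact
sequence $0\to K_j\to A_{j-1}\to A_j\to Q_j\to0$ now shows that
\begin{equation}\label{trace}
 \tr(\sigma\,|\,Q_j)-\tr(\sigma\,|\,K_j)
 =[z^j]\,(1-z)\det(1-z\sigma\,|\,\Theta),
\end{equation}
where $[z^j]$ denotes the coefficient of $z^j$.

\begin{proof}[Proof of Theorem~\ref{two}]
Let $p$ be the order of $\sigma$. Color $\Delta$ by the orbits, and take
the forms \eqref{colored} over $\QQ(s)$. They are invariant, so the
right side of \eqref{trace} is $(-1)^j\binom{d+1}j$.

Over $\QQ(s)$ the cyclic group of order $p$ has two irreducible
representations: the trivial one, and one of dimension $p-1$ on which
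$\sigma$ has trace $-1$. So the trace of $\sigma$ on a representation of
dimension $n$ lies between $-n/(p-1)$ and $n$. We apply this to $Q_j$
and $K_j$. As $g_j\ge0$, we obtain for either parity of $j$
\begin{equation}\label{lower}
 \binom{d+1}j\ \le\ g_j+\frac p{p-1}\,\delta_j .
\end{equation}
Let $U$ consist of $p-1$ vertices from each orbit. Vertices in one orbit
have isomorphic links, so Proposition~\ref{defect} and \eqref{links}
give
\[
 \frac p{p-1}\,\delta_j\ \le\ j\sum_{v\in V}g_{j-1}(\lk v)
 =j^2g_j+j(d+2-j)\,g_{j-1}.
\]
Together with \eqref{lower} this proves the theorem.
\end{proof}

For the cross-polytope there are only $d$ orbits, so
$\theta_0\in\Theta$ and $\delta_j=\binom d{j-1}$. Thus the defect can
be large, and \eqref{lower} is an equality in this case.

\begin{proof}[Proof of Theorem~\ref{main}]
We may assume that $g_i\le\binom di$. We claim that then
\begin{equation}\label{mac}
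 (i+1)\,g_{i+1}\ \le\ (d+1)\,g_i .
\end{equation}
In each degree $l$, select the first $g_l$ monomials in variables
$z_1,z_2,\dots$ in reverse lexicographic order. By Macaulay's theorem
\cite[Section II.2]{St2}, every divisor of a selected monomial is
selected. The first $\binom di$ monomials of degree $i$ are those in
$z_1,\dots,z_{d-i+1}$. So the selected monomials of degrees $i$ and
$i+1$ involve only these variables.

Consider the pairs $(\mu,z_a)$ where $\mu$ is selected of degree $i+1$,
and weight such a pair by the exponent of $z_a$ in $\mu$. The total
weight is $(i+1)g_{i+1}$. The pairs with a given quotient $\mu/z_a$
have total weight at most $i+(d-i+1)=d+1$. This proves \eqref{mac}.

Now put $j=i+1$. Since $i<d/2$, we have $j\le(d+1)/2$. By
Theorem~\ref{two} and \eqref{mac},
\[
 \frac{d+1}j\binom di=\binom{d+1}j
 \le(j^2+1)\,\frac{d+1}j\,g_i+j(d+1)\,g_i .
\]
Hence $\binom di\le(2j^2+1)g_i$.
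\end{proof}

\begin{proof}[Proof of Theorem~\ref{middle}]
The second inequality is Theorem~\ref{two} with $j=m$. For the first,
take the forms \eqref{swapped} over $\QQ(s,t)$. By
Proposition~\ref{lef} we have $K_m=0$ and $\dim Q_m=g_m$. The involution
interchanges $\theta_{2l-1}$ and $\theta_{2l}$, so \eqref{trace} gives
\[
 g_m\ \ge\ \bigl|\tr(\sigma\,|\,Q_m)\bigr|
 =\bigl|[z^m]\,(1-z)(1-z^2)^m\bigr|=\binom m{\lfloor m/2\rfloor}.
 \qedhere
\]
\end{proof}

\section{The Volume Map in Characteristic Two}

In this section $S$ is a noetherian domain of characteristic $2$, and
the forms $\theta_r$ are admissible. For a facet $F$ we write
$x_F=\prod_{v\in F}x_v$.

Suppose first that $S$ is a field. Then $A_d$ has dimension one and is
spanned by the $x_F$, and $[F]x_F=[F']x_{F'}$ for adjacent facets $F$
and $F'$. So there is a unique isomorphism
\[
 \vol\colon A_d\longrightarrow S\qquad\text{with}\qquad
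 \vol(x_F)=[F]^{-1}\ \text{ for all facets }F .
\]
This is the map denoted $W_\Delta$ in \cite{KX}.

\begin{lemma}\label{base}
For every such $S$, the module $A_j$ is projective of rank $h_j$. There
is a unique isomorphism $\vol\colon A_d\to S$ as above, and it commutes
with base change.
\end{lemma}

\begin{proof}
The module $A_j$ is finitely generated, and its fiber at every prime of
$S$ has dimension $h_j$. As $S$ is reduced, $A_j$ is projective. For a
fixed facet $F$, the element $x_F$ generates every fiber of $A_d$, so it
is a basis of $A_d$. Define $\vol$ by $\vol(x_F)=[F]^{-1}$. The formula
for the other facets holds in the field of fractions, hence in $S$. The
normalization is preserved by base change.
\end{proof}

Let $f\mapsto\sqrt f$ be the $\FF_2$-linear operator on $\FF_2[\Delta]$
that sends $\mu^2$ to $\mu$ for every monomial $\mu$, and sends all
other monomials to $0$. It is well defined because $\mu$ and $\mu^2$
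have the same support, and it satisfies $\sqrt{\mu^2f}=\mu\sqrt f$. The
following identity was conjectured in \cite{PP} and proved in
\cite[Theorem~4.1]{KX}.

\begin{proposition}[Karu--Xiao]\label{kx}
Let the $a_{rv}$ be indeterminates and let $S=\FF_2(a_{rv})$. For every
monomial $\mu$ of degree $d$ and all $w_1,\dots,w_d\in V$,
\[
 \frac{\partial}{\partial a_{1w_1}}\cdots
 \frac{\partial}{\partial a_{dw_d}}\vol(\mu)
 =\vol\bigl(\sqrt{\mu\,x_{w_1}\cdots x_{w_d}}\,\bigr)^2 .
\]
\end{proposition}

We need a version without derivatives, which can be specialized.
Formulas of this shape are known from the work of Adiprasito, Papadakis
and Petrotou as Parseval--Rayleigh identities.

\begin{corollary}\label{parseval}
Let $S$ be a noetherian domain of characteristic $2$, and let
$\theta_0,\dots,\theta_d$ be admissible. Write
\[
 \theta_0\theta_1\cdots\theta_d=\sum_\alpha e_\alpha f_\alpha
 \quad\text{in }S[\Delta],\qquad
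 e_\alpha\in S,\quad f_\alpha\in\FF_2[\Delta]_{d+1}.
\]
Let $1\le j\le(d+1)/2$, let $u\in A_{j-1}$, and let $\nu$ be a monomial
of degree $d+1-2j$. Then
\begin{equation}\label{pars}
 \vol(\theta_0\,\nu\,u^2)
 =\sum_\alpha e_\alpha\,\vol\bigl(u\sqrt{\nu f_\alpha}\,\bigr)^2 .
\end{equation}
\end{corollary}

\begin{proof}
Let the $a_{rv}$ be indeterminates first. For each $r\ge1$, the function
$\vol(\mu)$ is homogeneous of degree $-1$ in the variables $a_{rv}$
$(v\in V)$. So it is fixed by the Euler operator
$\sum_va_{rv}\,\partial/\partial a_{rv}$. Applying these $d$ operators
and Proposition~\ref{kx}, we find
\[
 \vol(\mu)=\sum_{w_1,\dots,w_d}a_{1w_1}\cdots a_{dw_d}\,
 \vol\bigl(\sqrt{\mu\,x_{w_1}\cdots x_{w_d}}\,\bigr)^2 .
\]
By Lemma~\ref{base} this is an identity in the ring obtained from
$\FF_2[a_{rv}]$ by inverting all $[F]$, and it specializes to any
admissible forms.

Write $u=\sum_\beta u_\beta x^\beta$, so that
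$u^2=\sum_\beta u_\beta^2x^{2\beta}$. Apply the identity to
$\mu=x_{w_0}\nu x^{2\beta}$, multiply by $a_{0w_0}u_\beta^2$, and sum
over $w_0$ and $\beta$. This gives
\[
 \vol(\theta_0\nu u^2)=\sum_{w_0,\dots,w_d}a_{0w_0}\cdots a_{dw_d}\,
 \vol\bigl(u\sqrt{\nu\,x_{w_0}\cdots x_{w_d}}\,\bigr)^2 .
\]
The map $f\mapsto\vol(u\sqrt{\nu f})^2$ from $\FF_2[\Delta]_{d+1}$ to
$S$ is additive, so it has an $S$-linear extension to
$S[\Delta]_{d+1}$. The last sum and the right side of \eqref{pars} are
both the value of this extension at $\theta_0\cdots\theta_d$.
\end{proof}

As in the anisotropy argument of \cite{PP}, we combine \eqref{pars} with
the following fact. In a rational function field $k$ over $\FF_2$,
distinct squarefree monomials in the indeterminates are linearly
independent over the subfield $k^2$ of squares.

\section{Proof of Propositions \ref{defect} and \ref{lef}}

We begin with Proposition~\ref{defect}. Fix the coloring and the degree
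$j$. Let $k=\FF_2(s_{rc},t_{rv})$, where $0\le r\le d$, $c$ runs over
the classes and $v$ runs over $V$. Let $\cO=k[\eps]_{(\eps)}$. This is a
discrete valuation ring with residue field $k$. We denote its valuation
by $\ord$ and its field of fractions by $k(\eps)$. For a finitely
generated $\cO$-module $M$, let $\tors M$ be the torsion submodule and
put $\tau(M)=\length(\tors M)$.

For a subset $B\subseteq V$, put $\eps_v=\eps$ if $v\in B$ and
$\eps_v=1$ otherwise, and consider the forms
\[
 \theta_r^B=\sum_cs_{rc}\,y_c+\sum_v\eps_v\,t_{rv}\,x_v
 =\sum_v\bigl(s_{r[v]}+\eps_vt_{rv}\bigr)x_v\qquad(0\le r\le d).
\]
Modulo $\eps$, their coefficients at the vertices of any facet are
algebraically independent. So the forms are admissible over $\cO$, and
the algebra $A$ is free over $\cO$ by Lemma~\ref{base}. We write $Q(B)$
for the corresponding module $Q_j$. For $B=V$ the forms reduce modulo
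$\eps$ to the generic colored forms.

\begin{lemma}\label{exponent}
For every $B$, the map $\theta_0^B\colon A_{j-1}\to A_j$ is injective,
and $\eps^j$ annihilates $\tors Q(B)$.
\end{lemma}

\begin{proof}
We omit the superscript $B$. Let $u\in A_{j-1}$ with
$u\notin\eps A_{j-1}$. We claim that
\begin{equation}\label{loj}
 \theta_0u\notin\eps^{j+1}A_j .
\end{equation}
Put $n=d+1-j$, so that $n\ge j$. By Poincar\'e duality in $A/\eps A$,
there is a monomial $\mu=x_{v_1}\cdots x_{v_n}$ such that $\vol(u\mu)$
is a unit. Let $\nu=x_{v_{j+1}}\cdots x_{v_n}$, which has degree
$d+1-2j$.

Expanding the product of the forms gives
\[
 \theta_0\cdots\theta_d=\sum_\alpha\alpha\,\eps^{b_\alpha}f_\alpha .
\]
Here $\alpha$ runs over the monomials that contain exactly one of the
variables $s_{rc},t_{rv}$ for each $r$. The polynomial $f_\alpha$ is the
corresponding product of factors $y_c$ and $x_v$, and $b_\alpha$ is at
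most the number of variables $t_{rv}$ in $\alpha$. By \eqref{pars},
\[
 \vol(\theta_0\nu u^2)
 =\sum_\alpha\alpha\,\eps^{b_\alpha}\gamma_\alpha^2,
 \qquad\gamma_\alpha=\vol\bigl(u\sqrt{\nu f_\alpha}\,\bigr)\in\cO .
\]
The monomials $\alpha$ are linearly independent over $k^2$. So the terms
of least order in this sum cannot cancel, and
\[
 \ord\vol(\theta_0\nu u^2)=\min_\alpha\,(b_\alpha+2\ord\gamma_\alpha).
\]
Now take
\[
 \alpha=\prod_{l=1}^jt_{l-1,\,v_l}\ \prod_{l=1}^ns_{j+l-1,\,[v_l]},
 \qquad
 f_\alpha=x_{v_1}\cdots x_{v_j}\ y_{[v_1]}\cdots y_{[v_n]} .
\]
No class contains an edge, so $x_vy_{[v]}=x_v^2$ for every $v$. Hence
$\nu f_\alpha=\mu\,y_{[v_1]}\cdots y_{[v_n]}=\mu^2$, and
$\gamma_\alpha=\vol(u\mu)$ is a unit. Since $b_\alpha\le j$, we get
$\ord\vol(\theta_0\nu u^2)\le j$. This proves \eqref{loj}.

Every nonzero element of $A_{j-1}$ is a power of $\eps$ times such a
$u$, and $A_j$ is free. So $\theta_0$ is injective. Suppose that
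$f\in A_j$ represents an element of $Q(B)$ whose annihilator is
$(\eps^e)$, with $e\ge1$. Then $\eps^ef=\theta_0u$ for some $u$, and
$u\notin\eps A_{j-1}$ by the minimality of $e$. By \eqref{loj}, we have
$e\le j$.
\end{proof}

The next lemma compares two extensions that are built from the same
modules. The maps in the two sequences need not be related.

\begin{lemma}\label{compare}
Let
\[
 0\to H\to L\to Q\to N\to0\qquad\text{and}\qquad
 0\to H\to L\to Q'\to N\to0
\]
be exact sequences of finitely generated $\cO$-modules. If $\eps^j$
annihilates $\tors Q$, then $\tau(Q)\le\tau(Q')+j\rk L$.
\end{lemma}

\begin{proof}
Let $M\subseteq Q$ and $M'\subseteq Q'$ be the images of $L$. Both have
rank $\rho=\rk L-\rk H$. Let $E$ and $E'$ be the images of $\tors Q$ and
$\tors Q'$ in $\tors N$. Then
\[
 \tau(Q)=\tau(M)+\length E,\qquad \tau(Q')=\tau(M')+\length E' .
\]

The image of $\tors L$ in $M$ has length $\tau(L)-\tau(H)$, and so does
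its image in $M'$. The quotient of $\tors M$ by the first image is the
torsion submodule of the cokernel of $H\to L/\tors L$. By the Smith
normal form, this quotient is generated by at most $\rk H$ elements. It
is also annihilated by $\eps^j$. Therefore
\[
 \tau(M)\le\tau(L)-\tau(H)+j\rk H\le\tau(M')+j\rk H .
\]

Tensoring $0\to M'\to Q'\to N\to0$ with $k(\eps)/\cO$ gives an exact
sequence
\[
 \tors Q'\longrightarrow\tors N\longrightarrow
 M'\otimes k(\eps)/\cO\cong\bigl(k(\eps)/\cO\bigr)^{\rho}.
\]
So $E/(E\cap E')$ embeds in $(k(\eps)/\cO)^\rho$. It is annihilated by
$\eps^j$, and hence has length at most $j\rho$. Thus
$\length E\le\length E'+j\rho$. Adding the two estimates proves the
lemma.
\end{proof}

To apply it we shall change variables. An automorphism of the polynomial
ring $\FF_2[s,t,\eps]$ that fixes $\eps$ induces an automorphism of
$\cO$ that preserves the valuation. Applying it to the entries of a
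matrix over $\cO$ does not change the Smith normal form. So it does not
change the isomorphism type of the cokernel.

\begin{lemma}\label{step}
Let $v\in B$ and $B'=B\setminus\{v\}$. Then
\[
 \tau(Q(B))\ \le\ \tau(Q(B'))+j\,g_{j-1}(\lk v).
\]
\end{lemma}

\begin{proof}
Consider the exact sequence
\[
 0\longrightarrow\cO[\st v](-1)\xrightarrow{\ x_v\ }\cO[\Delta]
 \longrightarrow\cO[\Delta\setminus v]\longrightarrow0 ,
\]
and take Koszul homology with respect to
$\theta^B=(\theta_0^B,\dots,\theta_d^B)$ in degree $j$.

In each degree, the Koszul complex of $\theta_1^B,\dots,\theta_d^B$ on
$\cO[\Delta]$ consists of finitely generated free $\cO$-modules. It has
no higher homology modulo $\eps$, hence none over $\cO$ by Nakayama's
lemma. It follows that $H_1(\theta^B;\cO[\Delta])_j$ is the kernel of
$\theta_0^B\colon A_{j-1}\to A_j$, which vanishes by
Lemma~\ref{exponent}. We obtain an exact sequence
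\[
 0\to H\to L(B)\to Q(B)\to N\to0,
\]
where
\begin{gather*}
 H=H_1(\theta^B;\cO[\Delta\setminus v])_j,\qquad
 N=H_0(\theta^B;\cO[\Delta\setminus v])_j,\\
 L(B)=\bigl(\cO[\st v]/(\theta^B)\bigr)_{j-1}.
\end{gather*}
There is such a sequence for $B'$ as well. The forms $\theta^B$ and
$\theta^{B'}$ differ only in the coefficients of $x_v$, so $H$ and $N$
are the same in both sequences.

The only vertex of $\st v$ in the class $[v]$ is $v$ itself. So the
substitution
\[
 s_{r[v]}\longmapsto s_{r[v]}+(1+\eps)\,t_{rv}\qquad(0\le r\le d)
\]
carries the restriction of $\theta^{B'}$ to $\st v$ into the restriction
of $\theta^B$. Hence $L(B)\cong L(B')$.

It remains to find the rank of $L(B)$. Over $k(\eps)$ the coefficients
$a_{rw}$ of $\theta^B$ are algebraically independent over $\FF_2$, and
the face ring of $\st v$ is a polynomial ring in $x_v$ over the face
ring of $\lk v$. Use $\theta_0^B$ to eliminate $x_v$. What remains is
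the face ring of $\lk v$ modulo $d$ forms, whose coefficients
$a_{rw}+a_{rv}a_{0w}/a_{0v}$ are again algebraically independent. The
link is a homology sphere of dimension $d-2$, and $j-1\le(d-1)/2$. So
the $g$-theorem, in the form recalled in Section~2, gives
$\rk L(B)=g_{j-1}(\lk v)$. The assertion now follows from
Lemmas~\ref{exponent} and~\ref{compare}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{defect}]
The set $B_0=V\setminus U$ meets each class at most once. For every
$v\in B_0$ and every $r$, substitute
\[
 s_{r[v]}\longmapsto s_{r[v]}+\eps t_{rv},\qquad
 t_{rw}\longmapsto t_{rw}+\eps t_{rv}\quad(w\in[v],\ w\ne v).
\]
This carries the forms $\theta_r^{B_0}$ into forms with coefficients in
$k$. So $Q(B_0)$ is free. Adding the vertices of $U$ one at a time and
applying Lemma~\ref{step}, we get
\[
 \tau(Q(V))\ \le\ j\sum_{v\in U}g_{j-1}(\lk v).
\]
By Lemma~\ref{exponent}, the module $Q(V)$ has rank $g_j$. Its reduction
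modulo $\eps$ is the space $Q_j$ of the generic colored forms, with
scalars extended from $\FF_2(s)$ to $k$. This space has dimension
$g_j+\delta_j$. So $\tors Q(V)$ is a direct sum of exactly $\delta_j$
nonzero cyclic modules, and $\delta_j\le\tau(Q(V))$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{lef}]
We now use the forms \eqref{swapped} over $\FF_2(s,t)$. Since
$x_vx_{\bar v}=0$, we have
\[
 \theta_{2l-1}\theta_{2l}=\sum_{\{v,w\}}t_{lv}t_{lw}\,
 (x_vx_{\bar w}+x_{\bar v}x_w),
\]
where the sum is over unordered pairs of distinct vertices. Multiplying
out, we find $\theta_0\cdots\theta_d=\sum_\alpha\alpha f_\alpha$, where
the $\alpha$ are distinct squarefree monomials in the indeterminates and
$f_\alpha\in\FF_2[\Delta]$.

Let $0\ne u\in A_{m-1}$. Choose a monomial $\mu=x_{v_0}\cdots x_{v_m}$
with $\vol(u\mu)\ne0$, and put $\nu=x_{v_0}$. The support of $\mu$ is a
face, so $v_{l-1}\ne\bar v_l$ for all $l$. Thus one of the terms is
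\[
 \alpha=s_{[v_m]}\prod_{l=1}^mt_{l,v_{l-1}}\,t_{l,\bar v_l},\qquad
 f_\alpha=y_{[v_m]}\prod_{l=1}^m
 \bigl(x_{v_{l-1}}x_{v_l}+x_{\bar v_{l-1}}x_{\bar v_l}\bigr).
\]
In the product $\nu f_\alpha$, the variable $x_{v_0}$ annihilates the
second summand of the factor with $l=1$. The first summand supplies
$x_{v_1}$, which annihilates the second summand of the next factor, and
so on. Therefore $\nu f_\alpha=\mu^2$, and the term of \eqref{pars}
belonging to $\alpha$ is $\alpha\vol(u\mu)^2\ne0$. The monomials
$\alpha$ are linearly independent over the subfield of squares, so
$\vol(\theta_0\nu u^2)\ne0$. In particular $\theta_0u\ne0$.
\end{proof}

\begin{thebibliography}{CJMN}

\bibitem[Ad]{Ad} R.~M.~Adin, \emph{On face numbers of rational
simplicial polytopes with symmetry}, Adv. Math. \textbf{115} (1995),
269--285.

\bibitem[Adi]{Adi} K.~Adiprasito, \emph{Combinatorial Lefschetz
theorems beyond positivity}, arXiv:1812.10454.

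\bibitem[APP]{APP} K.~Adiprasito, S.~A.~Papadakis and V.~Petrotou,
\emph{Anisotropy, biased pairings, and the Lefschetz property for
pseudomanifolds and cycles}, arXiv:2101.07245.

\bibitem[CJMN]{CJMN} D.~Cook~II, M.~Juhnke-Kubitzke, S.~Murai and
E.~Nevo, \emph{Lefschetz properties of balanced $3$-polytopes}, Rocky
Mountain J. Math. \textbf{48} (2018), 769--790.

\bibitem[CJT]{CJT} J.~Cruickshank, B.~Jackson and S.~Tanigawa,
\emph{Rigidity of symmetric simplicial complexes and the lower bound
theorem}, arXiv:2304.04693.

\bibitem[JM]{JM} M.~Juhnke-Kubitzke and S.~Murai, \emph{Balanced
generalized lower bound inequality for simplicial polytopes}, Selecta
Math. \textbf{24} (2018), 1677--1689.

\bibitem[KX]{KX} K.~Karu and E.~Xiao, \emph{On the anisotropy theorem
of Papadakis and Petrotou}, Algebr. Comb. \textbf{6} (2023),
1313--1330; arXiv:2204.07758.

\bibitem[McM]{McM} P.~McMullen, \emph{The maximum numbers of faces of a
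convex polytope}, Mathematika \textbf{17} (1970), 179--184.

\bibitem[No]{No} I.~Novik, \emph{A tale of centrally symmetric
polytopes and spheres}, arXiv:1711.09310.

\bibitem[PP]{PP} S.~A.~Papadakis and V.~Petrotou, \emph{The
characteristic $2$ anisotropicity of simplicial spheres},
arXiv:2012.09815.

\bibitem[St1]{St1} R.~Stanley, \emph{On the number of faces of
centrally-symmetric simplicial polytopes}, Graphs Combin. \textbf{3}
(1987), 55--66.

\bibitem[St2]{St2} R.~Stanley, Combinatorics and Commutative Algebra,
second edition, Progress in Math. \textbf{41}, Birkh\"auser, 1996.

\bibitem[Sw]{Sw} E.~Swartz, \emph{Lower bounds for $h$-vectors of
$k$-CM, independence, and broken circuit complexes}, SIAM J. Discrete
Math. \textbf{18} (2005), 647--661.

\end{thebibliography}

\end{document}
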